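# Eigenvector Localization and the Onset of Broken U(N) Symmetry in Softly Confined Random Matrix Ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that an arbitrarily weak scale-invariant field fully orders the eigenvectors of the unitary random matrix ensemble with confinement $V\propto\ln^\alpha|E|$, for every $\alpha>1$. For power-law confinement the order disappears with the field. The ordered eigenvectors have fractal dimension $\max\{0,(\alpha-2)/(\alpha-1)\}$. For $V=\frac A2\ln^2|E|$ they are localized, and in a weak field $h$ their inverse participation ratio is $h/\pi^2A$. At large $A$ the coefficient of $h$ is the level compressibility $\eta$, that is, the weight of the "ghost peak".

---

Invariant random matrix ensembles (RME) are the standard description of quantum systems that have no preferred basis [1]. For Hermitian $N\times N$ matrices they are defined by

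$$P({\bf H})\propto e^{-2\,{\rm Tr}\,V({\bf H})},\tag{1}$$

and their eigenvectors are Haar distributed whatever the potential $V$. Their level statistics can nevertheless resemble those of non-ergodic systems. For $V\simeq\frac A2\ln^2|E|$ and $e^{-\pi^2A}\ll1$, the solution of Muttalib, Chen, Ismail and Nicopoulos [2] leads to a linear number variance ${\rm var}(n)=\eta n$, with

$$\eta=1-\int\frac{\sin^2\pi s\;ds}{\pi^2A^2\sinh^2(s/A)}=\frac1{\pi^2A}+1-\coth(\pi^2A)\simeq\frac1{\pi^2A}.\tag{2}$$

The same cluster function appears in the model of Moshe, Neuberger and Shapiro [3], where a basis is singled out explicitly. Canali and Kravtsov [4] found that the weight $\eta$ missing from the normalization sum rule is carried by a "ghost peak" at $E'\approx-E$. They concluded that soft confinement breaks the $U(N)$ symmetry spontaneously, with $\eta$ as the order parameter. (The factor 2 in Eq. (1) gives $A$ the meaning it has in their cluster function.) That conclusion rests on an analogy between spectra. No field is applied to the soft ensemble and no eigenvector is computed.

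Later work added evidence. Kravtsov and Muttalib [5] related the ensemble to models with multifractal eigenvectors. Bogomolny, Bohigas and Pato [6] found that its levels form a crystal in the variable $\ln|E|$, and Pato [7] obtained localized eigenvectors in the limit of extremely soft confinement. Franchini [8] used an Itzykson–Zuber source to study symmetry breaking in double-well models, and proposed that the eigenvectors of the $\ln^2$ ensemble are multifractal. Choi and Muttalib [9] studied $V\propto\ln^\alpha|E|$ and asked whether the symmetry is restored at some finite $\alpha$. We know of no proof of the breaking at general $A$, of its threshold, or of a relation between $\eta$ and the eigenvectors of this ensemble.

In this Letter we settle these three points by Bogoliubov's method of quasi-averages, in which a field is removed after the limit $N\to\infty$. We consider

$$P_h({\bf H})\propto\exp\left[-2\,{\rm Tr}\,V({\bf H})+h\,{\rm Tr}({\bf\Lambda}\ln|{\bf H}|)\right],\qquad{\bf\Lambda}={\rm diag}(0,1,\dots,N-1).\tag{3}$$

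The logarithm is chosen because it introduces no energy scale. Among couplings ${\rm Tr}\,{\bf\Lambda}F({\bf H})$ with $F$ even and continuous away from zero, it is, up to constants, the only one that changes by a constant under ${\bf H}\to c{\bf H}$. The potential is even and bounded below, and for $|E|\ge1$ it has one of the forms

$$V=\tfrac A2\ln^\alpha|E|+O(1),\ \ \alpha>1\quad\text{(soft)},\qquad V=\tfrac A2|E|^\nu+O(1),\ \ \nu>0\quad\text{(power law)},\tag{4}$$

with any $A>0$.

Write ${\bf H}={\bf U}\,{\rm diag}(E_k){\bf U}^\dagger$ with $|E_1|<\dots<|E_N|$, and put $t_k=\ln|E_k|$ and $p_{jk}=|U_{jk}|^2$. Choose an eigenvector $k$ uniformly, and then a site $j$ with probability $p_{jk}$. By unitarity $j$ is uniform too. The symbols ${\rm Prob}$ and $\langle\dots\rangle$ include this choice. The "magnetization" and the participation moments are

$$m=1-\frac3N\langle|j-k|\rangle,\qquad I_q(k)=\sum_jp_{jk}^q.\tag{5}$$

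At $h=0$ one has $m=N^{-2}$. We prove three statements.

*(i) The symmetry is spontaneously broken for every soft potential and for no power law:*

$$\lim_{N\to\infty}m=1\ \text{ for all }h>0\quad\text{(soft)},\qquad\lim_{h\to0}\limsup_{N\to\infty}|m|=0\quad\text{(power law)}.\tag{6}$$

*(ii) For fixed $h>0$ and $q>1$, in probability as $N\to\infty$,*

$$\frac{\ln I_q(k)}{\ln N}\to-(q-1)D,\qquad D=\begin{cases}1,&\text{power law},\\(\alpha-2)/(\alpha-1),&\alpha>2,\\0,&1<\alpha\le2.\end{cases}\tag{7}$$

*(iii) For $\alpha=2$ there are $h_0>0$ and $C$ such that, for all $0<h\le h_0$, all $N$ and all $s>0$,*

$${\rm Prob}(|j-k|>s)\le C\,\frac{\ln(2+hs)}{hs}.\tag{8}$$

*Let $h\to0$ with $N\ge h^{-3}$, which includes taking $N\to\infty$ first. Then, in distribution,*

$$\left(\frac hA(k-j),\ \frac Ah\,p_{jk}\right)\to\left(u,\ \frac g{u^2+\pi^2}\right),\tag{9}$$

*where $u$ and $g$ are independent, with densities $1/(u^2+\pi^2)$ and $ge^{-g}$. In the same limit*

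$$\frac{\langle I_2\rangle}h\to\frac1{\pi^2A}.\tag{10}$$

Equation (9) describes a Lorentzian envelope with Porter–Thomas fluctuations $e^{-g}$. The extra factor $g$ appears because sites are sampled with weight $p_{jk}$.

We first keep the spectrum fixed and arbitrary. Put $\tau_k=ht_k$ and $y_k=e^{\tau_k}$. The density of ${\bf U}$ relative to Haar measure is proportional to $\exp\sum_{jk}(j-1)\tau_kp_{jk}$. Moments of such measures are known as determinants and Gelfand–Tsetlin integrals [10]. For equally spaced ${\bf\Lambda}$ we show that the whole law of a row can be generated from independent variables.

Let $f(u)=1/(1+e^{-u})$, and let $\ell_1,\dots,\ell_N$ be independent with distribution function $f$. Let $\phi$ be the $j$-th smallest of the numbers $\tau_k+\ell_k$, let $K$ be its label, and put $u_k=\tau_k-\phi$. Take independent $g_k>0$, with density $e^{-g}$ for $k\ne K$ and $ge^{-g}$ for $k=K$. With $a_k=g_kf(u_k)$, define $\mu_l\in(\tau_l,\tau_{l+1})$ and $v_l=e^{\mu_l}$, $l=1,\dots,N-1$, by

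$$\sum_k\frac{a_k}{z-y_k}=\Big(\sum_ka_k\Big)\frac{\prod_l(z-v_l)}{\prod_k(z-y_k)},\tag{11}$$

and define $p_k$ by

$$G(z)=\frac{\prod_l(z-\mu_l)}{\prod_k(z-\tau_k)}=\sum_k\frac{p_k}{z-\tau_k}.\tag{12}$$

*Then $(p_1,\dots,p_N)$ has exactly the law of the row $(p_{j1},\dots,p_{jN})$.*

The proof uses two classical facts, in which $\Delta$ is the Vandermonde product. First, for Hermitian matrices with eigenvalues $x_i$ and $x'_l$, the Haar average of $\exp{\rm Tr}({\bf XUX'U}^\dagger)$ is proportional to $\det[e^{x_ix'_l}]/\Delta(x)\Delta(x')$ [11]. Second, the map from positive weights with $\sum p_k=1$ to the zeros $\mu_l$ in Eq. (12) is a bijection onto the interlacing region, and it carries the uniform measure to a density proportional to $\Delta(\mu)$ [12].

For the true row, the $\mu_l$ are the eigenvalues of ${\bf U}\,{\rm diag}(\tau){\bf U}^\dagger$ with row and column $j$ deleted. Under Haar measure the weights are uniform and this minor is $U(N-1)$ invariant. Subtracting $j-1$ from ${\bf\Lambda}$ changes the exponent by a constant and makes it depend on the minor alone. By the two facts, $\mu$ has density proportional to

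$$\det[v_l^{\,i-j}]_{i\ne j}=\Delta(v)\,e_{N-j}(v)\prod_lv_l^{1-j},\tag{13}$$

where $e_n$ is the elementary symmetric polynomial.

Use $d\mu_l=dv_l/v_l$, and apply the second fact to Eq. (11) with weights $\hat a_k=a_k/\sum_ia_i$. Comparing coefficients there gives $e_n(v)=\sum_k\hat a_ke_n(y^{(k)})$, where $y^{(k)}$ omits $y_k$. Hence Eq. (13) is equivalent to a density of $\hat a$ proportional to

$$\Big[\sum_k\hat a_ke_{N-j}(y^{(k)})\Big]\Big[\sum_k\hat a_k/y_k\Big]^{-j}.\tag{14}$$

In our construction, the joint density of $\theta=e^\phi$, $K$ and $g$ is

$$\frac{y_K}{(\theta+y_K)^2}\;\frac{\theta^{j-1}e_{N-j}(y^{(K)})}{\prod_{i\ne K}(\theta+y_i)}\;g_Ke^{-\sum g_i}.$$

The middle factor is the probability that exactly $j-1$ of the other points lie below $\phi$. The substitution $g_i=a_i(1+\theta/y_i)$ turns this density into

$$\Big(\prod_iy_i\Big)^{-1}\theta^{j-1}a_Ke_{N-j}(y^{(K)})\exp\Big[-\sum_ia_i-\theta\sum_ia_i/y_i\Big].$$

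Summing over $K$ and integrating over $\theta$ and $\sum a_i$ gives Eq. (14), which proves the claim.

The first consequence is that a row is a slowly varying envelope times the noise $g_k$. Let $\psi(x,x')=(e^x-e^{x'})/(x-x')$ and $Q(x)=\prod_l\psi(x,\mu_l)/\prod_i\psi(x,\tau_i)$. The residues of Eqs. (11) and (12) are related by $\hat a_k=p_ky_kQ(\tau_k)$, so $p_k/g_k\propto1/[(y_k+\theta)Q(\tau_k)]$. Now $\partial_x\ln\psi=\lambda(x-x')$, where $\lambda(x)=(1-e^{-x})^{-1}-x^{-1}$ increases from 0 to 1. By interlacing, $-(\ln Q)'$ is an alternating sum of decreasing terms and lies in $(0,1)$. So does the derivative of $\ln(e^x+\theta)$. Therefore

$$p_k=g_kR(u_k),\qquad|d\ln R/du|\le1.\tag{15}$$

Now choose $j$ uniformly. Then $K$ is uniform and independent of the $\ell_i$, and $(\phi,g)$ has the density

$$N^{-1}\rho\,e^{-\sum g_i},\qquad\rho=\sum_ig_if'(u_i).\tag{16}$$

In particular, for any $F\ge0$,

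$$\Big\langle\rho^{-1}\sum_iF(u_i,g_i)\Big\rangle=\int du\int_0^\infty dg\,e^{-g}F(u,g).\tag{17}$$

The normalization of the eigenvectors yields a sum rule that holds for almost every $g$:

$$W_k(g)\equiv\int\rho\,p_k\,d\phi=g_k.\tag{18}$$

Indeed, $\sum_jp_{jk}=1$ and Eq. (16) say that $W_k$ has mean 1 when all $g_i$ are independent with density $e^{-g}$. This is true for every $N$ and every spectrum. Replace each $\tau_i$ by a cluster of $r_i\ge1$ points, add the identities of the $k$-th cluster, and shrink the clusters. Each cluster traps $r_i-1$ zeros. Thus $G$ and $\rho$ tend to the functions built on the original points, with $g_i$ replaced by a sum of $r_i$ exponential variables. Dominated convergence gives

$$\int(W_k-g_k)\prod_ig_i^{r_i-1}e^{-g_i}dg_i=0$$

for all $r_i$. Since $0\le W_k\le\sum g_i$, completeness of the Laguerre polynomials proves Eq. (18).

Let $n_k$ be the number of levels with $|\tau_i-\tau_k|\le1$, and let $S_k$ be the sum of their $g_i$. Equation (15) and $\sum p_i=1$ give $p_k\le e\,g_k/S_k$. Apply this to $q-1$ of the $q$ powers of $p_k$ and use Eq. (18). For exponential variables, $g_k/S_k$ has the Beta$(1,n_k-1)$ law and is independent of $S_k$. The average over ${\bf U}$ therefore obeys

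$$\langle I_q(k)\rangle_{\bf U}\le e^{q-1}\frac{\Gamma(q+1)\Gamma(n_k+1)}{\Gamma(n_k+q)}\le e^{q-1}\Gamma(q+1)\,n_k^{1-q}.\tag{19}$$

There is also a bound in the opposite direction. For every spectrum, with an absolute constant $C$,

$${\rm Prob}\big(h|t_j-t_k|>r\big)\le C\,\frac{\ln(2+r)}r.\tag{20}$$

To prove it we use the spectral shift function of Krein,

$$\xi(u)={\bf1}_{u\ge0}+\#\{l:\mu_l-\phi\le u\}-\#\{i:u_i\le u\}.$$

It has compact support, and interlacing gives $|\xi|\le1$ and $u\,\xi(u)\ge0$. Taking logarithms in Eq. (12), and in Eq. (11) at $z=-e^{\phi+x}$, we obtain

$$z\,G(\phi+z)=\exp\int\frac{\xi(u)\,du}{z-u},\tag{21}$$

$$\int\xi(u)[f(u)-f(u-x)]\,du=\ln\frac{\Psi(x)}{\Psi(0)},\qquad\Psi(x)=\sum_ig_if(u_i)\frac{e^x+1}{e^x+e^{u_i}}.\tag{22}$$

Since $\Psi(0)=2\rho$, Eq. (17) gives $\langle\Psi(x)/\Psi(0)\rangle=(x/2)\coth(x/2)$.

For $x\ge2$ the kernel $f(u)-f(u-x)$ is positive and exceeds $1/3$ on $[0,x]$. Its integral over $u<0$ is at most $\ln2$. Hence $\int_0^x|\xi|\le3\ln[2\Psi(x)/\Psi(0)]$. The same argument at $-x$ and Jensen's inequality give

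$$\Big\langle\int_{-x}^x|\xi|\,du\Big\rangle\le6\ln(x+2),\qquad x\ge2.\tag{23}$$

By Eq. (21), $r|G(\phi+ir)|=e^{-J}$, where

$$J=\int\frac{|u\,\xi(u)|}{u^2+r^2}\,du\le\int_{2r}^\infty\frac{dx}{x^2}\int_{-x}^x|\xi|\,du.$$

By Eq. (12), $r|G(\phi+ir)|\le1-(1-2^{-1/2})\sum_{|u_k|>r}p_k$. The last sum is therefore at most $4J$, whose mean is at most $C\ln(2+r)/r$ for $r\ge1$. Finally, sorting two lists does not increase their $\ell^1$ distance, so $\langle|\phi-\tau_j|\rangle\le\langle|\ell_1|\rangle=2\ln2$. Markov's inequality completes the proof of Eq. (20), which is trivial for small $r$.

We now let the levels fluctuate. Below, $C$ and $c$ are positive constants independent of $N$. Integration over ${\bf U}$ gives the factor $\prod_{k<i}\psi(\tau_k,\tau_i)$, familiar from models with an equally spaced source [13]. After summing over the signs $\sigma_k$ of the $E_k$, the ordered $t_k$ have density proportional to $e^{-{\cal H}}$, with

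$${\cal H}=\sum_k\left[2V(e^{t_k})-c_kt_k\right]+B(t)-\ln Z(t),\qquad c_k=1+(2+h)(k-1),\tag{24}$$

$$B=\sum_{k<i}b(t_i-t_k),\qquad b(x)=\ln\frac{hx}{1-e^{-hx}},\qquad Z=2^{-N}\sum_\sigma\prod_{k<i}(1-\sigma_k\sigma_ie^{t_k-t_i})^2.$$

The field changes the long-range repulsion $c_k$ only by a fraction $h/2$. On $x\ge0$ the function $b$ is increasing and concave, with $b(0)=0$. It satisfies $b\le\ln(1+hx)$, $b'=h\lambda(-hx)\le1/x$ and $|b''|\le Ch^2/(1+h^2x^2)$.

The factor $Z$ obeys

$$Z\le2^N,\qquad-\ln Z\le N/s\quad\text{if all gaps }t_{k+1}-t_k\ge s.\tag{25}$$

This follows from the known even–odd decomposition [14]. Expand $\Delta(E)$ along the rows of odd powers and average over the signs. The cross terms vanish, leaving $\sum_S\Delta(E_{S^c}^2)^2\Delta(E_S^2)^2\prod_{k\in S}E_k^2$, summed over sets with $|S|=\lfloor N/2\rfloor$. Each term is at most $\prod_k|E_k|^{2(k-1)}$, which gives the first bound. The term $S=\{2,4,\dots\}$ alone gives $-\ln Z\le-2N\sum_{n\ge1}\ln(1-e^{-4ns})\le N/s$.

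To locate the levels we use an elementary estimate. Suppose that ${\cal H}\ge{\cal H}_0+\sum_kw_k(t_k)-X$ everywhere, that ${\cal H}\le{\cal H}_0+X$ on a box of volume at least $e^{-X}$, and that $\prod_k\int e^{-w_k/2}dt\le e^X$. Then $\langle e^{\sum w_k/2}\rangle\le e^{4X}$, so

$$\Big\langle\sum_kw_k(t_k)\Big\rangle\le8X.\tag{26}$$

For a power law put $s_k=t_k-\nu^{-1}\ln N$. We have $ANe^{\nu s}-c_ks\ge k|s|-CN$ and $B\ge0$. With the box $k-1\le Ns_k\le k-\frac12$, Eq. (26) applies with $w_k=k|s_k|$ and $X=CN^2$, uniformly for bounded $h$. Treating $k<N/\sqrt r$ separately, we find

$${\rm Prob}(|s_k|>r)\le C/\sqrt r.\tag{27}$$

Let $n$ levels have $|s_k|\le r$. By Eq. (15), their normalized weights in any row are within a factor $e^{\pm2hr}$ of their normalized $g_k$. The mean of the latter is within $2/(n+1)$ of the uniform distribution in $\ell^1$. The other levels carry weight $1-n/N$ on average over rows. So the $\ell^1$ distance between the law of $(j,k)$ and the uniform law is at most the mean of

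$$e^{2hr}-1+4(1-n/N)+2/(n+1).$$

Letting $N\to\infty$, then $h\to0$, then $r\to\infty$ proves the second half of Eq. (6).

For soft confinement put $\kappa=1/(\alpha-1)$, so that $D=\max(0,1-\kappa)$. The function $At^\alpha-c_kt$ on $t\ge0$ is minimal at $\gamma_k=(c_k/\alpha A)^\kappa$. By homogeneity, its excess $\beta_k(t)$ over the minimum lies between two constant multiples of $(t-\gamma_k)^2\max(t,\gamma_k)^{\alpha-2}$. Write $t^\pm=\max(\pm t,0)$ and $d_k=t_k^+-\gamma_k$. Passing from $t$ to $t^+$ increases no gap. Hence, with ${\cal H}_0=\sum_k(A\gamma_k^\alpha-c_k\gamma_k)+B(\gamma)$,

$${\cal H}\ge{\cal H}_0+\sum_k\left[\beta_k(t_k^+)+t_k^-\right]+B(t^+)-B(\gamma)-CN.\tag{28}$$

The gaps of $\gamma$ are at least $s_0=cN^{-D}$, and concavity gives $|b(x)-b(x_0)|\le|x-x_0|\,b(x_0)/x_0$. Summing over pairs,

$$|B(t^+)-B(\gamma)|\le M\sum_k|d_k|,\qquad M=CN^D\ln^2N.$$

The lower bound on $\beta_k$ gives $M|d_k|-\beta_k/2\le CM^2k^{\kappa-1}$. For $\alpha<2$ one must add $CM^{1+\kappa}$, which comes from $t_k>2\gamma_k$ and is then a power of $\ln N$. In either case the sum over $k$ is at most $X=CM^2N^\kappa$.

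On the box $0\le t_k-\gamma_k\le s_0/2$ we have ${\cal H}-{\cal H}_0\le CNM$. The logarithms of the inverse volume and of $\prod_k\int e^{-w_k/2}$, for $w_k=\beta_k/2+t_k^-$, are at most $CN\ln N$. All these terms are $O(X)$, so Eq. (26) gives $\langle\sum\beta_k\rangle\le CM^2N^\kappa$.

Fix $\zeta>0$. For $k\ge\zeta N$ the gaps of $\gamma$ are of order $N^{\kappa-1}$. The length $r_N=N^{\kappa-1}M\ln N$ tends to infinity and is $o(\gamma_k)$. A displacement larger than $r_N$ costs $\beta_k\ge cN^{\kappa-1}M^2\ln^2N$, so only a fraction $O(\ln^{-2}N)$ of these levels is displaced that far. Equation (20) then shows that $j,k\ge\zeta N$ and $|\gamma_j-\gamma_k|\le3r_N$ with probability at least $1-2\zeta-o(1)$. Since $\zeta$ is arbitrary,

$${\rm Prob}\big(|j-k|>N^D\ln^4N\big)\to0.\tag{29}$$

As $D<1$, this completes the proof of (i).

By Eq. (29), with probability tending to one the eigenvector $k$ has at least half its weight on $N^{D+o(1)}$ sites. Hölder's inequality gives $I_q\ge N^{-(q-1)D-o(1)}$. For a power law this bound is trivial.

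For the converse, all but a vanishing fraction of the $t_k$ lie in an interval of length $T$. Here $T=CN^\kappa$ in the soft case, and $T=\ln N$ for a power law by Eq. (27). Cut the interval into cells of length $1/h$. The cells with fewer than $N/(T\ln N)$ levels contain only $o(N)$ levels in total. Thus $n_k\ge N^{D-o(1)}$ with probability tending to one, and Eq. (19) with Markov's inequality proves (ii).

At $\alpha=2$ we must remove the logarithms. The $\gamma_k$ now have constant spacing $\delta=(2+h)/2A$. Taylor's formula and the bound on $b''$ give, for $x\ge0$,

$$0\le b(x_0)+b'(x_0)(x-x_0)-b(x)\le C\,\frac{\ln(1+h^2x_0^2)}{x_0^2}\,(x-x_0)^2.$$

The coefficient on the right decreases with $x_0$ and has integral $O(h)$. The sum of these remainders over all pairs is thus at most $C(h/\delta)\sum d_k^2$, which is at most $\frac A4\sum d_k^2$ if $h\le h_0$.

In the gradient $B_k=\partial_kB(\gamma)$, the forces from the two sides cancel in pairs. This leaves $|B_k|\le\delta^{-1}\sum_{n=\min(k,N+1-k)}^Nn^{-1}$, so $\sum B_k^2\le CN$. Since $\beta_k=Ad_k^2$ and $B_kd_k\ge-\frac A4d_k^2-B_k^2/A$, we may take $w_k=\frac A2d_k^2+t_k^-$ in Eq. (26). On the box $0\le t_k-\gamma_k\le\delta/2$ we have $B(t)-B(\gamma)\le\sum B_kd_k\le CN$. So $X=CN$, and

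$$\langle d_k^2+t_k^-\rangle\le C,\qquad{\rm Prob}(|t_k-\gamma_k|>s)\le C/s^2+Cs/N\quad(s\ge1),\tag{30}$$

uniformly in $N$ and $h\le h_0$. The last term counts the levels with $\gamma_k\le s$. Equation (8) now follows from Eq. (20), the first bound in Eq. (30), and

$$\delta|j-k|\le|t_j-t_k|+|t_j-\gamma_j|+|t_k-\gamma_k|.$$

It remains to take the weak-field limit $\varepsilon=h\delta\to0$, $N\ge h^{-3}$. Limits of random quantities below are in probability. The label $K$ is uniform and independent of the spectrum. Applying Eq. (30) with $s=h^{-1/2}$ to the levels $K+\lfloor x/\varepsilon\rfloor$, and using monotonicity in the label, shows that $\varepsilon$ times the counting measure of the $u_i$ tends to $du$ on bounded intervals. The law of large numbers for the $g_i$ then gives

$$\varepsilon\sum_iF(u_i,g_i)\to\int du\int_0^\infty dg\,e^{-g}F(u,g)\tag{31}$$

for piecewise continuous $F$ with bounded support in $u$ and $|F|\le C(1+g)$.

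Equation (31) extends to $|F|\le C(1+g)e^{-|u|}$. Indeed, by Eq. (17) the terms with $|u_i|>r$ sum to $\rho$ times a variable whose modulus has mean $O(e^{-r})$. For $F=gf'(u)$ this shows that $\varepsilon\rho\to1$, and the general case follows.

In particular $\Psi(x)/\Psi(0)\to(x/2)\coth(x/2)$. The limit of Eq. (22) is solved by $\xi_0(u)=\pi^{-1}\arctan(\pi/u)$:

$$\int\xi_0(u)[f(u)-f(u-x)]\,du=\ln\Big(\frac x2\coth\frac x2\Big).\tag{32}$$

To check this, note that both sides are even and vanish at $x=0$. The Fourier transforms of their second derivatives are $(1-e^{-\pi|\omega|})\,\pi\omega/\sinh\pi\omega$ and $\pi|\omega|\,[1-\tanh(\pi|\omega|/2)]$. Both equal $2\pi|\omega|/(e^{\pi|\omega|}+1)$.

The kernels in Eq. (32) span a translation-invariant space whose Fourier transforms have no common zero. By Wiener's theorem [15], such a space is dense in $L^1$. As $|\xi|\le1$, it follows that $\xi\to\xi_0$ against every integrable function. The tail of the integral in Eq. (21) is uniformly small in mean by Eq. (23). Hence, for ${\rm Im}\,z>0$,

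$$G(\phi+z)\to\frac1z\exp\int\frac{\xi_0(u)\,du}{z-u}=\frac1{z+i\pi}.\tag{33}$$

The last equality follows by integrating by parts, since $\xi_0$ has a unit jump at the origin and derivative $-1/(u^2+\pi^2)$ elsewhere.

Thus the measure with masses $p_i$ at the points $u_i$ tends to $du/(u^2+\pi^2)$. Applying Eqs. (15) and (31) on short intervals, we obtain

$$R(u)/\varepsilon\to1/(u^2+\pi^2)\tag{34}$$

uniformly on bounded sets. By Eq. (31) again, $(u_k,p_k/\varepsilon)$ tends in distribution to the right side of Eq. (9).

To convert $u_k$ into a distance between labels, note that given $\phi$ and $K$, the number $j-1$ is a sum of independent indicators with means $f(-u_i)$, $i\ne K$. By Eq. (31) its variance is $O(1/\varepsilon)$, and its mean differs from $\#\{i:u_i<0\}$ by $o(1/\varepsilon)$. So $\varepsilon(k-j)-u_k\to0$. Since $\varepsilon/h\to1/A$, Eq. (9) is proved.

Finally, $\langle I_2\rangle=\langle p_{jk}\rangle$, so we need the convergence of the mean in Eq. (9). Apply Eq. (30) with $s=1/4h$ to the levels $k$ and $k+\lfloor1/2\varepsilon\rfloor$. It shows that $n_k<1/2\varepsilon$ has probability $O(h^2)$, so this event contributes $O(h)$ to $\langle p_{jk}\rangle/\varepsilon$. On its complement, Eq. (19) with $q=3$ bounds the second moment of $p_{jk}/\varepsilon$. This variable is therefore uniformly integrable, and

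$$\frac{\langle I_2\rangle}\varepsilon\to\int_0^\infty g^2e^{-g}dg\int\frac{du}{(u^2+\pi^2)^2}=\frac1{\pi^2}.$$

This is Eq. (10), and the proof of (iii) is complete.

Equation (10) holds for every $A$. In the regime $e^{-\pi^2A}\ll1$, where Eq. (2) applies, it reads

$$\langle I_2\rangle\simeq\eta\,h.\tag{35}$$

The weight of the ghost peak, a purely spectral quantity of the invariant ensemble, is then the inverse participation ratio per unit field.

We conclude that the $U(N)$ symmetry is spontaneously broken by every logarithmic confinement in Eq. (4) and by no power law, and that it is not restored at any finite $\alpha$. The $\ln^2$ potential marks a second threshold, at which the fractal dimension reaches zero. The sequence of ergodic, fractal and localized states and the Lorentzian profile are known from the Rosenzweig–Porter model [16], where they are produced by an explicit $N$-dependent basis preference. Here the field is the same in all cases, and the confinement alone selects the phase. Our statements concern the field in Eq. (3), and other fields may select other states. In the states selected by this one, the typical moments with $q>1$ show no multifractality.

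**References**

[1] M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, 2004).

[2] K. A. Muttalib, Y. Chen, M. E. H. Ismail and V. N. Nicopoulos, Phys. Rev. Lett. **71**, 471 (1993).

[3] M. Moshe, H. Neuberger and B. Shapiro, Phys. Rev. Lett. **73**, 1497 (1994).

[4] C. M. Canali and V. E. Kravtsov, Phys. Rev. E **51**, R5185 (1995), cond-mat/9504048.

[5] V. E. Kravtsov and K. A. Muttalib, Phys. Rev. Lett. **79**, 1913 (1997).

[6] E. Bogomolny, O. Bohigas and M. P. Pato, Phys. Rev. E **55**, 6707 (1997).

[7] M. P. Pato, Phys. Rev. E **61**, R3291 (2000).

[8] F. Franchini, arXiv:1412.6523 and arXiv:1503.03341.

[9] J. Choi and K. A. Muttalib, arXiv:1001.2765 and arXiv:1006.1141.

[10] A. Morozov, hep-th/9209074; S. L. Shatashvili, hep-th/9209083; B. Eynard, math-ph/0406063.

[11] Harish-Chandra, Amer. J. Math. **79**, 87 (1957); C. Itzykson and J.-B. Zuber, J. Math. Phys. **21**, 411 (1980).

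[12] Yu. Baryshnikov, Probab. Theory Relat. Fields **119**, 256 (2001); P. J. Forrester, *Log-Gases and Random Matrices* (Princeton, 2010), Ch. 4.

[13] T. Claeys and D. Wang, arXiv:1212.3768.

[14] P. J. Forrester, Forum Math. **18**, 711 (2006); A. Edelman and M. La Croix, Random Matrices Theory Appl. **4**, 1550021 (2015).

[15] W. Rudin, *Functional Analysis*, 2nd ed. (McGraw-Hill, 1991), Ch. 9.

[16] V. E. Kravtsov, I. M. Khaymovich, E. Cuevas and M. Amini, New J. Phys. **17**, 122002 (2015); E. Bogomolny and M. Sieber, Phys. Rev. E **98**, 032139 (2018); P. von Soosten and S. Warzel, Lett. Math. Phys. **109**, 905 (2019); Y. V. Fyodorov, M. Shcherbina and T. Shcherbina, arXiv:2611.12858.
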